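# Escape driven by colored noise: the response at all frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle driven by fast colored noise escapes over a threshold as if the noise were white and the threshold slightly displaced. This rule holds to first order in $k=\sqrt{\tau_s/\tau}$, and only for slow modulation. We remove the restriction on the frequency and add one order in $k$. For a constant force we obtain the exact linear response of the escape rate to modulations of the force and of the noise intensity. This solves the perfect integrate-and-fire neuron at every frequency and correlation time. For a general force the response is that of a white-noise system, multiplied by a universal filter. For the leaky integrate-and-fire neuron, the resulting transfer function for the mean input has an error $O(k^3)$ uniformly in frequency. It approaches its high-frequency plateau as $\omega^{-3/4}$, while the response to the noise intensity decays as $\omega^{-5/4}$.

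## I. Introduction

Since Kramers [1], noise-activated escape has served as a model for chemical reactions, switching devices and the firing of neurons. Real noise has a correlation time $\tau_s$, which adds a dimension to the Fokker-Planck equation [2]. Even if $\tau_s$ is much shorter than the time scale $\tau$ of the system, a kinetic boundary layer forms at an absorbing threshold. Doering, Hagan and Levermore [3] and Kłosek and Hagan [4] showed that this layer changes the mean escape time at order $k=\sqrt{\tau_s/\tau}$.

The response to time-dependent input is known in two limits. Brunel et al. [5] and Fourcaud and Brunel [6] found that the transfer function of the leaky integrate-and-fire (LIF) neuron tends to a constant of order $k$ at infinite frequency. Schuecker, Diesmann and Helias [7] showed that at moderate frequencies it equals, to first order in $k$, the white-noise transfer function with shifted threshold and reset. Their expression decays to zero and misses the plateau, because it neglects the time derivative in the boundary layer. They left the inclusion of this term open.

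Later work gives an exact integral equation for the stationary rate [8], equations for spike-train spectra that are solved numerically [9], and level-crossing approximations [10]. We know of no systematic analytical expression for the transfer function at $\omega\tau_s\sim1$.

In Section II we solve the time-dependent boundary layer for a constant force. The underlying half-range problem was solved with complex-variable methods by Marshall and Watson [11] and, for zero force, by Hagan, Doering and Levermore [12]. We rederive what we need of their solution algebraically. The response functions obtained from it are new. In Section III we carry the time-dependent reduction of [7] to second order and join it to the exact solution. In Section IV we apply the result to the LIF neuron. The formulas of Section II involve no small parameter. The error orders in Sections III and IV are, as in [3–7], those of a matched asymptotic expansion and not rigorous bounds.

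## II. Exact response at an absorbing boundary

In the time $s=t/\tau$ we consider

$$
\frac{dx}{ds}=f(x,s)+\frac Zk,\qquad k\frac{dZ}{ds}=-\frac Zk+\sqrt{2D(s)}\,\xi(s),\tag{1}
$$

where $\xi$ is unit white noise. The variables $x,Z$ are $\sqrt2$ times the variables $y,z$ of [7]. When $x$ reaches $\theta$ it is reset to $R<\theta$, and $Z$ is unchanged. With $\lambda=i\omega\tau$ we consider two perturbations of the stationary state with $D=1$:

- In channel $G$ the force is $f(x)+\epsilon e^{\lambda s}$.
- In channel $H$ the intensity is $D=1+\epsilon e^{\lambda s}$.

The escape rate $\nu=\nu_0[1+\epsilon\, n_{j}(\omega)e^{\lambda s}]$ defines the transfer functions $n_G$ and $n_H$.

In this section $f$ is constant. We measure time in units of $\tau_s$ and set

$$
r=\frac{x-\theta}{k},\qquad u=kf,\qquad v=Z+u,\qquad p=k^2\lambda=i\omega\tau_s .
$$

On $r<0$ the unperturbed Fokker-Planck operator and its boundary condition are

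$$
\mathcal F=-v\partial_r+\partial_v(v-u)+\partial_v^2,\qquad P(0,v)=0\quad(v<0).\tag{2}
$$

The substitution $P=gh$ with $g=(2\pi)^{-1/2}e^{-v^2/4+u(r+v)/2}$ turns $\mathcal FP=pP$ into

$$
\mathcal Hh=Eh,\qquad \mathcal H=-v\partial_r+\partial_v^2-\frac{v^2}4+\frac12,\qquad E=p+\frac{u^2}4 .\tag{3}
$$

The modes that decay for $r\to-\infty$ are

$$
h_n^E=e^{Q_n(r-v)-v^2/4}\,\mathrm{He}_n(v+2Q_n),\qquad Q_n=\sqrt{E+n},\quad n\ge0,\tag{4}
$$

where $\mathrm{He}_n$ are the Hermite polynomials with weight $e^{-v^2/2}$.

### A. The grazing solution

Solutions are singular at the corner $r=v=0$, where trajectories graze the threshold. We assign degree 1 to $v$ and degree 3 to $r$, and write $[d]$ for terms of degree at least $d$. The leading part of $\mathcal H$ is $-v\partial_r+\partial_v^2$. Its homogeneous solutions that obey the boundary condition have the degrees $\frac12+3j$, one for each integer $j$ (Appendix A). Let $\psi$ be the one of degree $\frac12$. Then $\partial_r\psi$ is the one of degree $-\frac52$.

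We use two standard properties of the half-range problem. Decaying solutions are superpositions of the modes (4) [11,13]. Near the corner they can be expanded in homogeneous terms (see [14,15] for the mathematical theory).

A uniqueness rule follows. Suppose a decaying solution of (3) obeys the boundary condition and has degree above $-\frac52$. Its leading term then has degree at least $\frac12$, so it is bounded. Multiplying (3) by $\bar h$ and integrating gives

$$
\mathrm{Re}\,E\iint|h|^2+\iint\big|(\partial_v+\tfrac v2)h\big|^2+\tfrac12\int_{v>0}v\,|h(0,v)|^2=0 .
$$

Hence $h=0$ for $\mathrm{Re}\,E>0$. We work in this half plane and continue the results analytically.

There is therefore a unique decaying solution $S^E$ with leading term $\partial_r\psi$. It is obtained by cutting off the local expansion and solving for the bounded remainder. It plays the role of the crack-tip weight function in elasticity [16]. Since $(-v\partial_r+\partial_v^2)\partial_v\psi=\partial_r\psi$, it has the two expansions

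$$
S^E=\partial_r\psi+(E-\tfrac12)\,\partial_v\psi+\eta(E)\,\psi+[\tfrac32]=\sum_{n\ge0}a_n(E)\,h_n^E,\tag{5}
$$

where $\eta$ and $a_n$ are still to be found.

Introduce the operators

$$
b_\pm=\partial_r\pm\partial_v+\frac v2,\qquad T=r+2\partial_v-2\partial_r\partial_E .
$$

They satisfy $[\mathcal H,b_\pm]=\pm b_\pm$ and $[\mathcal H-E,T]=0$. They also preserve the boundary condition, because by (3) all derivatives of a solution vanish on $r=0$, $v<0$. With $W=\eta(E)-\eta(E+1)$ we have

$$
b_+S^E=(\partial_r+W)S^{E+1},\qquad b_-S^{E+1}=(\partial_r-W)S^E,\qquad TS^E=-2\eta'(E)S^E .\tag{6}
$$

To see this, insert the local expansion (5). In each identity the two sides agree up to terms $[-\frac32]$, so their difference vanishes by the uniqueness rule.

On the modes, $b_+h_n^E=n\,h_{n-1}^{E+1}$ and $b_-h_{n-1}^{E+1}=h_n^E$. The first two identities thus read

$$
n\,a_n(E)=(Q_n+W)\,a_{n-1}(E+1),\qquad (Q_n-W)\,a_n(E)=a_{n-1}(E+1),
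$$

with $a_{-1}=0$. Together they require $W^2=E$. The choice $W=-Q_0$ would force all $a_n$ to vanish, so $\eta(E)-\eta(E+1)=\sqrt E$.

For large $E$, rescale $v$ by $(E-\frac12)^{-1/2}$ and $r$ by $(E-\frac12)^{-3/2}$. The term $v^2/4$ becomes a perturbation of relative order $E^{-2}$. Therefore $\eta=\text{const}\cdot(E-\frac12)^{3/2}+O(E^{-1/2})$. The only solution of the difference equation with this behavior is the Hurwitz zeta function,

$$
\eta(E)=\zeta(-\tfrac12,E),\qquad 2\eta'(E)=\zeta(\tfrac12,E)=Q_0^{-1}+\zeta(\tfrac12,E+1).\tag{7}
$$

Next, $T(a_0h_0)=-(2Q_0+Q_0^{-1}+d\ln a_0/dQ_0)\,a_0h_0$. The third identity in (6) thus determines $a_0$ up to a constant, which we absorb into $\psi$. The recursion then gives

$$
a_n=\frac{e^{L(Q_n)-Q_n^2}}{n!}\prod_{j=0}^{n-1}(Q_n+Q_j),\qquad L(Q)=\int_0^Q\zeta(\tfrac12,1+t^2)\,dt .\tag{8}
$$

The function $L$ is odd, and $L(Q)=-\ell Q+O(Q^3)$ with $\ell=-\zeta(\frac12)\approx1.460$.

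We write $\mathcal S_p=gS^E$ for the corresponding density. A Gaussian integral gives its marginal,

$$
\int\mathcal S_p\,dv=\sum_n w_n(p)\,e^{y_nr},\qquad y_n=Q_n+\frac u2,\qquad w_n(p)=a_n\,y_n^{\,n}\,e^{(Q_n-u/2)^2/2}.\tag{9}
$$

Its total mass is $m(p)=\sum_n w_n(p)/y_n$. The terms of this series decay as $n^{-5/4}$ (Appendix B).

### B. Stationary state and linear response

Let $u>0$, and let $P_0$ be the stationary density on the half line that carries unit flux. For $r\to-\infty$ it tends to $e^{-(v-u)^2/2}/(u\sqrt{2\pi})$. By the uniqueness rule, $\partial_rP_0=-\kappa\,\mathcal S_0$ for some number $\kappa$.

To find $\kappa$, note that $I=\int v\,h(r,v)\,\tilde h(r,-v)\,dv$ is independent of $r$ for any two solutions of (3). We take $h=P_0/g$ and $\tilde h=S^{u^2/4}$. The limit $r\to-\infty$ gives $I=\sqrt{2\pi}\,a_0$. At $r=0$ the integrand vanishes for $v\ne0$. As $r\to0$, only the leading corner terms $-\kappa\psi$ and $\partial_r\psi$ contribute, so $I$ equals $\kappa$ times a number independent of $u$. Hence $\kappa\propto a_0$.

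Far from the wall the marginal density is $(1-\kappa a_0e^{ur})/u$. It must stay finite for $u\to0$, which fixes the constant:

$$
\kappa=a_0(u^2/4)=e^{L(u/2)-u^2/4}.\tag{10}
$$

At $u=0$ the far density becomes $\ell-r$. This recovers the known extrapolation length [11].

We write the perturbed density as $P_0+\epsilon' e^{\lambda s}P_1$ and the outgoing flux as $1+\epsilon' e^{\lambda s}\chi$. Here $\epsilon'=k\epsilon$ in channel $G$ and $\epsilon'=\epsilon$ in channel $H$. A change of the force moves the grazing point only along $v$, and a change of $D$ only rescales $r$ near it. In both channels $P_1$ therefore has degree at least $-\frac12$, and this condition determines it uniquely.

In channel $G$ the equation is $(p-\mathcal F)P_1=-\partial_rP_0=\kappa\mathcal S_0$. The solution without a term of degree $-\frac52$ is

$$
P_1=\frac\kappa p\,(\mathcal S_0-\mathcal S_p).
$$

The perturbation adds a flux $1/u$ at $r=-\infty$. Conservation of probability gives $\chi_G=1/u-p\iint P_1$, that is,

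$$
\boxed{\;\chi_G(p,u)=\frac1u+\kappa\,[\,m(p)-m(0)\,]\;}\tag{11}
$$

In channel $H$ the equation is $(p-\mathcal F)P_1=\partial_v^2P_0$. The operator $B=\partial_r-\partial_v$ obeys $[\mathcal F,B]=-B$, and $\partial_v^2=(\partial_r-B)^2$. A particular solution is therefore

$$
\Big[\frac{\partial_r^2}{p}-\frac{2\partial_rB}{p+1}+\frac{B^2}{p+2}\Big]P_0 .
$$

We add multiples of $\partial_r\mathcal S_p$ and $\mathcal S_p$ to cancel its singularities, and obtain

$$
P_1=\frac{2\kappa\,[\partial_r(\mathcal S_p-\mathcal S_0)-p\,\partial_v\mathcal S_0-\beta\mathcal S_p]}{p(p+1)(p+2)}+\frac{\partial_v^2P_0}{p+2}.
$$

By (5), the terms of degree $-\frac{11}2$ and $-\frac72$ cancel. Those of degree $-\frac52$ cancel if $\beta=\eta(E)-\eta(u^2/4)-pu/2$. With $q=Q_0-u/2$ this is

$$
\beta=q+\zeta(-\tfrac12,1+E)-\zeta(-\tfrac12,1+\tfrac{u^2}4)-\frac{pu}2 .
$$

No additional flux enters at $r=-\infty$, so $\chi_H=-p\iint P_1$. Integration over $v$ removes the $v$-derivatives, and (9) gives

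$$
\boxed{\;\chi_H(p,u)=\frac{2\kappa}{(p+1)(p+2)}\Big\{\beta\,m(p)-\sum_{n\ge0}\big[w_n(p)-w_n(0)\big]\Big\}\;}\tag{12}
$$

The densities $P_0$ and $P_1$ are analytic in $u$. Equations (11) and (12) therefore continue to $u\le0$, provided that $Q_0$ is read as $u/2$, with its sign, in $m(0)$ and $w_n(0)$.

At high frequency (Appendix B),

$$
\chi_G\simeq\rho+\kappa\,C_1\,p^{-3/4},\qquad \chi_H\simeq\tfrac43\,\kappa\,C_1\,p^{-5/4},\qquad C_1=\frac{\sqrt3}{2\,(2\pi)^{1/4}},\tag{13}
$$

where $\rho=1/u-\kappa m(0)$ is the stationary density at the threshold.

These formulas solve the perfect integrate-and-fire neuron. Let $P^\theta$ be the time-dependent half-line solution, and let $P^R$ be its translate with the wall at $R$, extended by zero for $x>R$. The difference $P^\theta-P^R$ obeys the same equation and is absorbed at $\theta$. At $R$ it has a source equal to the absorbed flux, so it is the density of the neuron with reset. Hence, for every $f>0$, $k$, $R$ and $\omega$,

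$$
n_G=k\,\chi_G(i\omega\tau_s,kf),\qquad n_H=\chi_H(i\omega\tau_s,kf).
$$

## III. Reduction to white noise

### A. Second order at moderate frequencies

Now let $f(x,s)$ and $D(s)$ be smooth, with $f$, its derivatives and $\theta-R$ of order one. The modulation need not be weak. In the variable $X=x+kZ$, the backward equation of (1) without boundaries is

$$
\Big[\partial_s+\frac{D\partial_Z^2-Z\partial_Z}{k^2}+\frac{2D}{k}\partial_X\partial_Z+D\partial_X^2+f(X-kZ,s)\,\partial_X\Big]\varphi=0 .
$$

We insert $\varphi=F(X,s)-k^3Zf'F'+O(k^4)$, where primes denote spatial derivatives. The terms of order $k$ cancel, and those of order $k^3$ are odd in $Z$. Averaging the rest over the Gaussian distribution of $Z$ gives $(\partial_s+\mathcal A)F=O(k^4)$, with

$$
\mathcal A=D\,(1-2k^2f')\,\partial_X^2+\big(f-\tfrac32k^2Df''\big)\,\partial_X .\tag{14}
$$

This is the familiar small-$\tau_s$ bulk operator [2], written in the variable $X$. What remains is to find its boundary conditions.

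The expectation of a backward solution changes only through resets. Therefore

$$
\langle\varphi\rangle_{s_0}-\langle\varphi\rangle_{s_1}=\int_{s_0}^{s_1}\nu(s)\,\big\langle\varphi(\theta,Z,s)-\varphi(R,Z,s)\big\rangle_{\rm exit}\,ds,\tag{15}
$$

where the last average is over the value of $Z$ at escape.

Time derivatives and the gradient of the force enter the boundary layer at relative order $k^2$. Through order $k$, the exit distribution is thus that of Section II with the instantaneous values of $D$ and $u=kf(\theta,s)$. We need its first two moments.

At $u=0$ and $D=1$, the integral $\int v(r+v)P_0\,dv$ is independent of $r$. In the far field, $P_0=(\ell-r+v)e^{-v^2/2}/\sqrt{2\pi}$ and the integral equals $\ell$. The mean exit velocity is therefore $\ell$. We call its variance $2\gamma$.

The stationary equation (3) depends on $u$ only through $u^2$. To first order, a force therefore only multiplies the exit distribution by the factor $e^{uv/2}$ contained in $g$. This raises the mean of $v$ by $\gamma u$. With $Z=v-u$, and restoring $D$ by scaling,

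$$
\langle Z\rangle_{\rm exit}=\ell\sqrt D-(1-\gamma)\,kf(\theta,s)+O(k^2),\qquad \mathrm{Var}_{\rm exit}Z=2\gamma D+O(k).\tag{16}
$$

We expand $F$ to second order and use $DF''=-\partial_sF-fF'+O(k^2)$. For $x=\theta$ and $x=R$ this gives

$$
\langle\varphi(x,Z,s)\rangle_{\rm exit}=F\big(x+k\langle Z\rangle_{\rm exit}-\gamma k^2f(x,s),\;s-\gamma k^2\big)+O(k^3).
$$

Up to $O(k^3)$, the integrand of (15) is thus $\nu(s)[F(\tilde\theta,s-\gamma k^2)-F(\tilde R,s-\gamma k^2)]$, where

$$
\begin{aligned}
\tilde\theta(s)&=\theta+k\ell\sqrt{D(s)}-k^2f(\theta,s),\\
\tilde R(s)&=R+k\ell\sqrt{D(s)}-k^2f(\theta,s)+\gamma k^2\,[f(\theta,s)-f(R,s)].
\end{aligned}\tag{17}
$$

Now choose terminal data for $F$ that are supported beyond the threshold, so that $\langle\varphi\rangle_{s_1}$ is negligible. Equations (15) are then the integral equations that determine the rate $\nu^w$ of the diffusion (14) with threshold $\tilde\theta(s)$ and reset $\tilde R(s)$. They say that the density generated by a sink at $\tilde\theta$ and a source at $\tilde R$ vanishes beyond $\tilde\theta$, which is the absorbing condition. For periodic states, or initial densities away from the threshold, we conclude that

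$$
\nu(s)=\nu^w(s-\gamma k^2)+O(k^3).\tag{18}
$$

The first-order term of (17) at constant $D$ is the shift found in [4,6,7]. At second order the boundaries move with the force, their distance changes, and the rate is delayed by $\gamma\tau_s$.

### B. All frequencies

Let $n_j^w$ be the linear response of the reduced system (14), (17), without the delay. For a constant force it is elementary. In the units of Section II, a white-noise system responds to its drift with $1/y_0$ and to its intensity with $q/y_0$, where $qy_0=p$. A displacement $\delta$ of both boundaries acts as a drift $-p\delta$. By (17), $\delta=-\epsilon'$ in channel $G$ and $\delta=\ell\epsilon'/2$ in channel $H$. Hence

$$
\chi_G^w=\frac{1+p}{y_0},\qquad \chi_H^w=q\Big(\frac1{y_0}-\frac\ell2\Big).\tag{19}
$$

We define the filters $\Lambda_j=\chi_j/\chi_j^w$. For $u=O(k)$ and $p=O(k^2)$, Eq. (18) requires $\Lambda_j=1-\gamma p+O(k^3)$. Direct expansion of (11) in Appendix B gives $y_0\chi_G=1+cp+O(k^3)$. This confirms the predicted form and determines the constant,

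$$
c=1-\gamma=\frac{\ell^2-1}2+\sum_{n\ge1}\frac{\bar w_n}{n}\approx0.77,
$$

where $\bar w_n$ is $w_n$ at $p=u=0$. Expanding (12) gives the same $\gamma$, which is an independent check.

The reduced system describes the bulk, and the filter describes the layer. Their product is our central result:

$$
\boxed{\;n_j(\omega)=\Lambda_j\big(i\omega\tau_s,\;kf(\theta)\big)\;n_j^w(\omega),\qquad j=G,H\;}\tag{20}
$$

We estimate its error in three ranges of frequency.

For $\lambda=O(1)$, the filter reduces to the delay in (18), and the relative error is $O(k^3)$.

For $|p|\gtrsim1$, the response is determined within a distance $O(k)$ of the threshold, and the influence of the reset is exponentially small. In this region the force differs from its value at the threshold by $k^2f'(\theta)r$ in the units of (2). The true response and $n_j^w$ therefore equal their constant-force values up to factors $1+O(k^2)$. Equation (20) is exact for a constant force, so its relative error is $O(k^2)$.

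For $1\ll|\lambda|\ll k^{-2}$, dimensional analysis shows that the corrections are monomials in $k\sqrt\lambda$, $f/\sqrt\lambda$, $f'/\lambda$, $f''/\lambda^{3/2}$, and so on. Equation (20) contains all monomials without a derivative of $f$, by Section II. It also contains all those of order at most $k^2$, by (18). The largest term omitted is $(k\sqrt\lambda)^3f'/\lambda$.

Altogether the relative error is

$$
O\Big(k^2\min\big\{1,\;k\sqrt{1+|\omega|\tau}\big\}\Big).\tag{21}
$$

Since $n_G=O\big(k+(1+|\omega|\tau)^{-1/2}\big)$, its absolute error is $O(k^3)$ uniformly in $\omega$. The absolute error of $n_H$ is $O(k^2)$ uniformly in $\omega$. The zero of $\chi_H^w$ at $y_0=2/\ell$ lies at real positive $p$ and is not met at real frequencies.

## IV. LIF neuron

The neuron obeys $\tau\dot V=-V+I+\mu$ and $\tau_s\dot I=-I+\sigma\sqrt\tau\,\xi$. With $x=\sqrt2(V-\mu)/\sigma$ and $Z=\sqrt2\,kI/\sigma$ this is (1) for $f=-x$. The amplitudes are $\epsilon=\sqrt2\,\delta\mu/\sigma$ in channel $G$ and $\epsilon=\delta(\sigma^2)/\sigma^2$ in channel $H$. As in [7], $\delta\mu$ enters the equation for $V$. A signal that passes through the synapse acquires a further factor $1/(1+p)$.

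### A. Stationary firing rate

The operator (14) is $(1+2k^2)\partial_X^2-X\partial_X$. Dividing $X$ by $1+k^2$ restores the standard form and moves the boundaries (17) to

$$
x_\theta=\theta+k\ell,\qquad x_R=R+k\ell+c\,k^2(\theta-R).\tag{22}
$$

Siegert's formula [17] then gives

$$
\frac1{\tau\nu_0}=\sqrt{\frac\pi2}\int_{x_R}^{x_\theta}e^{x^2/2}\Big[1+\mathrm{erf}\frac x{\sqrt2}\Big]dx+O(k^3).\tag{23}
$$

The whole second-order correction to the rate of [6,7] is a rise of the reset potential by $0.77\,(\tau_s/\tau)(V_\theta-V_R)$.

### B. Transfer function

Let $\Phi(x)=e^{x^2/4}\,U(\lambda-\frac12,-x)$, where $U$ is the parabolic cylinder function. Let $\Delta$ denote the value at $x_\theta$ minus the value at $x_R$. The white-noise transfer functions [18,19] are

$$
N_G=\frac1{1+\lambda}\frac{\Delta\Phi'}{\Delta\Phi},\qquad N_H=\frac1{2+\lambda}\frac{\Delta\Phi''}{\Delta\Phi}.\tag{24}
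$$

For a linear force, displacing both boundaries by $\delta e^{\lambda s}$ is equivalent to an input $-(1+\lambda)\delta e^{\lambda s}$.

In channel $G$ we have $\delta=-k^2\epsilon$, and the rescaling of $X$ multiplies the direct input by $1-k^2$. The total input is $(1+p)\epsilon$, so $n_G^w=(1+p)N_G$.

In channel $H$ we have $\delta=k\ell\epsilon/2$, so $n_H^w=N_H-\frac12k\ell(1+\lambda)N_G$.

With $p=i\omega\tau_s$, $u=-k\theta$, $y_0=\sqrt{p+u^2/4}+u/2$ and $q=y_0-u$, Eq. (20) becomes

$$
\boxed{\;n_G=y_0\,\chi_G(p,u)\,N_G,\qquad n_H=\frac{y_0\,\chi_H(p,u)}{q\,(1-\ell y_0/2)}\Big[N_H-\frac{k\ell}2(1+\lambda)N_G\Big]\;}\tag{25}
$$

At moderate frequencies $n_G=(1+c\,i\omega\tau_s)N_G+O(k^3)$. Dropping the terms of order $k^2$ returns the transfer function of [7]. The new factor is a phase advance.

The plateau is $k\rho$, and $\rho$ is the mean of $1/v$ at exit. The factor $e^{uv/2}$ in the exit distribution therefore gives

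$$
n_G(\infty)=k\Big[A+\frac{k\theta}2\,(A\ell-1)\Big]+O(k^3),\qquad A=\ell-\sum_{n\ge1}\frac{\bar w_n}{\sqrt n}\approx0.936 .\tag{26}
$$

The leading term is $\sqrt2A\,k\,\delta\mu/\sigma\approx1.324\,k\,\delta\mu/\sigma$, the value of [5,6]. Equation (25) thus joins the two known limits and adds one order to each. By (13), the plateau is approached as $\omega^{-3/4}$.

In channel $H$ the result differs from earlier work already at first order. Reference [7] uses $N_H$ with shifted boundaries. The second term in the bracket of (25) is absent there. It arises because the shift is proportional to the noise amplitude and is therefore modulated too. At $\omega=0$ it is needed for $n_H$ to agree with the derivative of the first-order firing rate with respect to $\sigma^2$.

At high frequency $N_H$ tends to one, so with white noise the intensity is transmitted instantaneously [19]. Synaptic filtering replaces this constant by the decay $\omega^{-5/4}$ in (13), with a limiting phase lag of $5\pi/8$.

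## V. Discussion

Colored noise can be replaced by white noise at every frequency, provided that the boundaries follow the input and the output passes through a filter. The filter depends on the system only through the force at the threshold. The table compares the orders of the relative errors.

| Channel | Range | Ref. [7] | Eq. (20) |
|---|---|---|---|
| mean | $\omega\tau=O(1)$ | $k^2$ | $k^3$ |
| mean | $\omega\tau_s\gtrsim1$ | not valid | $k^2$ |
| intensity | $\omega\tau=O(1)$ | $k$ | $k^3$ |
| intensity | $\omega\tau_s\gtrsim1$ | not valid | $k^2$ |

The fractional powers at high frequency come from trajectories that graze the threshold. On times shorter than $\tau_s$ they move as a randomly accelerated particle [20], whose scaling sets the exponents. The range $\omega\tau_s\sim1$ also matters for networks, because fast oscillations occur at frequencies set by synaptic delays and time constants [18]. Equation (25) can be inserted directly into the network spectra of [7].

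The reduction (18) also covers multiplicative noise $G(x)Z/k$ with $G>0$. Since $Z$ is continuous, the substitution $x\to\int dx/G$ makes the noise additive.

The theory has limits. For a nonconstant force it assumes small $k$, $k|f(\theta)|\ll1$, and a reset outside the boundary layer. It also assumes a hard threshold, and a soft spike onset changes the high-frequency behavior [21]. Our checks are analytical, and we have not compared the formulas with simulations.

## Appendix A: Homogeneous solutions at the corner

Put $h=|r|^{d/3}Y(z)$ with $z=v^3/(9r)$. The equation $(-v\partial_r+\partial_v^2)h=0$ becomes

$$
zY''+(\tfrac23+z)Y'-\tfrac d3Y=0 .
$$

The boundary $r=0$, $v<0$ corresponds to $z\to+\infty$. The only solution that vanishes there is $Y=e^{-z}U(\alpha,\frac23,z)$, where $\alpha=(d+2)/3$ and $U$ is Tricomi's function. Its smooth continuation through $v=0$ is

$$
e^{z}Y=\frac{\Gamma(\frac13)}{\Gamma(\alpha+\frac13)}M(\alpha,\tfrac23,z)+\frac{\Gamma(-\frac13)}{\Gamma(\alpha)}\,z^{1/3}M(\alpha+\tfrac13,\tfrac43,z),
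$$

with Kummer's function $M$ and the real cube root.

For $z\to-\infty$ we have $M(\alpha,b,z)\simeq\Gamma(b)|z|^{-\alpha}/\Gamma(b-\alpha)$. The reflection formula then gives

$$
Y\simeq2\sin\!\big[\pi(\alpha+\tfrac16)\big]\,|z|^{-\alpha}e^{|z|}.
$$

The solution is finite on $r=0$, $v>0$ only if the sine vanishes. This happens exactly for $d\in\frac12+3\mathbb Z$.

## Appendix B: Asymptotics of the series

**Large $n$.** From (8),

$$
L(Q)=\lim_{N\to\infty}\Big[\sum_{n=1}^N\operatorname{arsinh}\frac Q{\sqrt n}-2Q\sqrt N\Big].
$$

The Euler-Maclaurin and Stirling formulas give

$$
L(Q)=-Q^2-\tfrac12\ln2Q-\tfrac14\ln2\pi-\frac1{48Q^2}+\dots,
$$

$$
\sum_{j<n}\ln\Big(1+\frac{Q_j}{Q_n}\Big)=\frac{Q_n^2}2-\frac{\ln2}2+\frac{\eta(E)}{Q_n}+O(n^{-1}).
$$

Inserting these into (9) yields

$$
w_n=C\,n^{-3/4}\exp\Big[\frac{\eta(E)-uE/2+u^3/24}{\sqrt n}+O(n^{-1})\Big],\qquad C=\tfrac12(2\pi)^{-3/4}.\tag{B1}
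$$

The series in (11) and (12) therefore converge absolutely.

At $p=u=0$ the exponent is $\zeta(-\frac12)n^{-1/2}-1/(24n)+\dots$, so

$$
\bar w_n\approx C\,n^{-3/4}\,(1-0.208\,n^{-1/2}-0.020\,n^{-1}).
$$

This is accurate to half a percent already at $n=1$. Summing with Riemann zeta values gives $\sum\bar w_n/\sqrt n\approx0.524$ and $\sum\bar w_n/n\approx0.206$. These are the values used for $A$ and $c$.

**Large $p$.** The rescaling that led to (7) shows that the leading terms are pure powers of $p$ in $\mathrm{Re}\,p\ge0$. Their amplitudes can thus be computed for real $p$. There $\eta\simeq\beta\simeq-\frac23p^{3/2}$, and the sums are dominated by $n\sim p^3$. In this range the remainder in (B1) is $O(p^2/n)$ and tends to zero. Replacing the sums by integrals gives

$$
m\simeq C\!\int_0^\infty\! n^{-5/4}e^{-|\eta|/\sqrt n}\,dn=2C\sqrt{\pi/|\eta|}=C_1p^{-3/4},
$$

$$
\sum_n[w_n(p)-w_n(0)]\simeq C\!\int_0^\infty\! n^{-3/4}\big(e^{-|\eta|/\sqrt n}-1\big)dn=-2|\eta|\,m .
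$$

Equation (13) follows.

**Small $p$ and $u$.** Let $\sqrt p$ and $u$ be $O(k)$. The $n=0$ term of $\kappa m(p)$ is

$$
\frac{e^{L(Q_0)+L(u/2)-y_0^2/2}}{y_0}=\frac1{y_0}-\ell+\frac{\ell^2-1}2\,y_0+O(k^2).
$$

In $\kappa m(0)$, $y_0$ is replaced by $u$. For $n\ge1$, the only first-order difference between $p$ and $0$ comes from the factor $Q_n+Q_0$ in (8), and it contributes $q\bar w_n/n$. Hence $\chi_G=1/y_0+cq+O(k^2)$, which is $y_0\chi_G=1+cp+O(k^3)$. The same expansion of $1/u-\kappa m(0)$ at $u\to0$ gives $A$ in (26).

To check channel $H$, set $u=0$. To the order required,

$$
\beta=\sqrt p-\frac{\ell p}2,\qquad m=\frac1{\sqrt p}-A+c\sqrt p,\qquad w_0=1-\ell\sqrt p+\frac{\ell^2-1}2\,p .
$$

For $n\ge1$, logarithmic differentiation of (8) and (9), with $\sum_{j=1}^n j^{-1/2}+\zeta(\frac12,n+1)=-\ell$, gives

$$
w_n=\bar w_n\Big[1+\sqrt{\frac pn}-\frac{\ell p}{2\sqrt n}\Big].
$$

Therefore $\sum_n[w_n(p)-w_n(0)]=-A\sqrt p+\frac12(A\ell-1)p$, and (12) becomes

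$$
\chi_H=1-\tfrac\ell2\sqrt p-(1-c)\,p+O(p^{3/2}).
$$

This equals $(1-\gamma p)\chi_H^w$ to the same order, as (18) predicts.
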